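# McShane identities for all positive representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a McShane identity for every framed Θ-positive representation of a punctured surface group, with no condition on the peripheral monodromy. The identity is an ordered product formula in a unipotent group. It converges exponentially fast and persists on a complex neighbourhood of the positive locus. For $\mathrm{PGL}_n(\mathbb R)$, its abelianisation shows that the inequalities of Huang and Sun are equalities in every rank, as they conjectured. We also show that their second conjecture, on the boundedness of a term in the summand, holds for the punctured torus and is false in general.

## 1. Introduction

### 1.1 Previous results

McShane's identity [Mc] for cusped hyperbolic surfaces was extended to bordered surfaces by Mirzakhani [Mi] and Tan–Wong–Zhang [TWZ], and to quasi-Fuchsian groups in [Bo, AMS]. To my knowledge, the best results in higher rank are the following.

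* Labourie and McShane [LM] proved identities for ordered Hölder cross ratios. They cover Hitchin representations with loxodromic boundary, and treat cusps under an additional regularity hypothesis. Beyrer–Guichard–Labourie–Pozzetti–Wienhard [BGLPW] proved that cross ratios of Θ-positive representations are positive, so that the Labourie–McShane theorem applies to them.
* Huang and Sun [HS] used the Goncharov–Shen potentials [GS] to obtain one identity for each simple root of $\mathrm{PGL}_n(\mathbb R)$. They proved equality when all boundary monodromies are loxodromic, and when $n=3$ and all are unipotent. At the other points of the Fock–Goncharov space $\mathcal X_n(S)$ they obtained inequalities. They conjectured equality for unipotent boundary [HS, §1.8], and boundedness of a term $\phi_i$ in their summand [HS, §7.4].

Canary–Zhang–Zimmer [CZZ] later proved that cusped Hitchin representations have Hölder limit maps. This gives another route to the first conjecture (Remark 7), although I have not seen that consequence recorded. It does not cover general positive representations. Their boundary maps can be discontinuous, and they need not be Anosov or relatively Anosov; see [FTWZ]. Convex projective surfaces with a quasi-hyperbolic end are the simplest examples.

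This paper proves equality for arbitrary peripheral monodromy and for every group with a Θ-positive structure. It strengthens the scalar identities to a non-abelian one, and gives a convergence rate that is uniform under all small complex deformations, including those that change the peripheral monodromy.

### 1.2 Gaps

Let $S$ be an oriented surface of finite type with $\chi(S)<0$ and a distinguished puncture $p$. Gluing ideal triangles with zero shear, write $S=\mathbb H^2/\Gamma$ with $\Gamma<\mathrm{PSL}_2(\mathbb Z)$ torsion-free of finite index. This metric is auxiliary. The parabolic points are $\hat{\mathbb Q}=\mathbb Q\cup\{\infty\}$. We let $\infty$ lie over $p$, with stabiliser generated by $\alpha(z)=z+w$, $w>0$. For $1\ne\delta\in\Gamma$, let $\delta^+$ be its attracting or parabolic fixed point.

Let $\mathcal P$ be the set of oriented simple geodesic arcs from $p$ to $p$. Equivalently, $\mathcal P$ lists twice each embedded pair of pants containing $p$. It is the index set of [HS].

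Lift $P\in\mathcal P$ to a geodesic from $\infty$ to $x$. The other two boundary curves of the pair of pants, its *cuffs*, are represented by unique $\beta,\gamma\in\Gamma$ with
$$\beta=\gamma\alpha^{-1},\qquad \beta\infty=\gamma\infty=x,\qquad \gamma^{-1}\infty<\gamma^+<x<\beta^+<\beta^{-1}\infty=\alpha\gamma^{-1}\infty. \tag{1}$$
The *gap* is $I_P=(\gamma^+,\beta^+)$. Let $|P|$ be the sum of the hyperbolic translation lengths of $\beta$ and $\gamma$. Let $X$ be the set of $y\in\mathbb R$ such that the geodesic from $\infty$ to $y$ projects to a simple geodesic. We use three classical facts.

* **(M1)** The gaps of all lifts are pairwise disjoint, and their endpoints lie in $X$ [Mc, TWZ].
* **(M2)** $|I_P|=w/(1+e^{|P|/2})$ and $\sum_{P\in\mathcal P}|I_P|=w$ [Mc].
* **(M3)** $\#\{P:|P|\le R\}$ grows at most polynomially in $R$, since the number of simple closed geodesics does [BS, R].

Fix the left endpoint $x_0$ of a gap. Unless stated otherwise, each $P$ is represented by its lift with $I_P\subset[x_0,x_0+w]$. This orders $\mathcal P$ from left to right. Put $X_0=X\cap[x_0,x_0+w]$.

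### 1.3 Positivity

Let $\mathfrak g$ be a real semisimple Lie algebra with a Θ-positive structure [GW]. The simple ones are the split algebras, the Hermitian algebras of tube type, the $\mathfrak{so}(r,s)$ with $2\le r<s$, and an exceptional family. Let $G$ be the group of automorphisms of $\mathfrak g$ acting trivially on the restricted Dynkin diagram. For $\mathfrak{sl}_n(\mathbb R)$ it is $\mathrm{PGL}_n(\mathbb R)$.

Let $\mathcal F$ be the flag manifold of type Θ, with standard transverse flags $F_\infty,F_0$. Let $L$ be the stabiliser of this pair, and $U$ the unipotent radical of the stabiliser of $F_\infty$. The group $U$ acts simply transitively on the flags transverse to $F_\infty$. Its Lie algebra is $\mathfrak u=V\oplus[\mathfrak u,\mathfrak u]$, where $V=\bigoplus_{\theta\in\Theta}\mathfrak u_\theta$ is $L$-invariant and generates $\mathfrak u$. Let $\pi:U\to V$ be the abelianisation.

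We use the following properties of the positive semigroup $N\subset U$ [GW, Theorems 1.3 and 1.4].

* **(N1)** $N$ is a connected component of $U^*=\{u:uF_0\text{ is transverse to }F_0\}$, and $\overline N N\overline N\subset N$.
* **(N2)** $N=\exp(\mathfrak c_{\theta_1})\cdots\exp(\mathfrak c_{\theta_k})$ for a sequence containing every $\theta\in\Theta$. Here $\mathfrak c_\theta\subset\mathfrak u_\theta$ is an open convex cone whose closure contains no line.

A tuple of flags is *positive* if it lies in the $G$-orbit of some
$$(F_\infty,\ F_0,\ n_1F_0,\ n_1n_2F_0,\ \dots,\ n_1\cdots n_kF_0),\qquad n_j\in N. \tag{2}$$
A *framed representation* is a homomorphism $\rho:\Gamma\to G$ together with an equivariant map $\xi:\hat{\mathbb Q}\to\mathcal F$. It is *positive* if $\xi$ sends cyclically ordered tuples to positive tuples. For split $G$ this is the notion of [FG].

Let $G_{\mathbb C}$ be generated by $G$ and the inner automorphisms of $\mathfrak g_{\mathbb C}$. Norms are operator norms on $\mathfrak g_{\mathbb C}$. Let $\mathcal R_{\mathbb C}$ be the variety of framed representations into $G_{\mathbb C}$ with $\xi(\infty)=F_\infty$. When $\xi(y)$ is transverse to $F_\infty$, write
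$$\xi(y)=u(y)F_0,\qquad u(y)\in U_{\mathbb C}.$$
We conjugate positive framed representations so that $u(y)^{-1}u(y')\in N$ for $y<y'$; see Lemma 1(b).

### 1.4 Results

**Theorem A.** *Every positive framed representation has a neighbourhood $\mathcal U\subset\mathcal R_{\mathbb C}$ and constants $C,\varepsilon>0$ such that the following hold for all $(\rho,\xi)\in\mathcal U$.*

1. *For every hyperbolic cuff $\delta$, the element $\rho(\delta)$ has an attracting flag, denoted $\xi(\delta^+)$. The elements*
$$n_P=u(\gamma^+)^{-1}u(\beta^+)\in U_{\mathbb C}$$
*are well defined, depend holomorphically on $(\rho,\xi)$, and satisfy $\|n_P-1\|\le Ce^{-\varepsilon|P|}$.*

2. *Taken in the order of $\mathcal P$, as a limit over finite subsets,*
$$\prod_{P\in\mathcal P}n_P=u(x_0)^{-1}u(\alpha x_0).$$
*The product over $|P|\le R$ has error at most $Ce^{-\varepsilon R}$.*

*At the given positive representation, every $n_P$ lies in $N$.*

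Suppose $\rho(\alpha)\in U$, and conjugate by an element of $U$ so that $u(x_0)=1$. Then Theorem A factorises the boundary monodromy itself:
$$\prod_{P\in\mathcal P}n_P=\rho(\alpha).$$
For $\mathrm{PGL}_n(\mathbb R)$, the $n-1$ superdiagonal entries of this equation are the identities conjectured in [HS]. The other entries give further identities, such as
$$\rho(\alpha)_{13}=\sum_P(n_P)_{13}+\sum_{P<Q}(n_P)_{12}(n_Q)_{23}.$$

To make the abelianised identity explicit, let $\mathfrak g$ be split, Θ the set of all simple roots, and $(\rho,\xi)$ positive. Fix a simple root $\theta$, and let $\theta^*$ be its image under the opposition involution. If $g$ fixes a flag $F$, let $\theta(g,F)\in\mathbb R^*$ be the value of $\theta$ on $g$ as an element of the Borel subgroup fixing $F$.

Let $h(uF_0)$ be the $\theta^*$-coordinate of $\pi(u)$, signed to be positive on $N$. Write $h(y)=h(\xi(y))$. For $\mathrm{PGL}_n(\mathbb R)$ and the $i$-th simple root, $h(uF_0)=u_{n-i,n-i+1}$, and $h(y')-h(y)$ is the potential $P_i(\infty;y,y')$ of [HS].

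For a cuff $\delta$, let $v$ be the element of the unipotent radical at $\xi(\delta^+)$ that sends $F_\infty$ to $\xi(\delta\infty)$. Define
$$\lambda=\log|\theta^*(\rho(\alpha),F_\infty)|,\qquad \ell(\delta)=\log|\theta(\rho(\delta),\xi(\delta^+))|,\qquad \kappa(\delta)=\log\left|\frac{h(v^{-1}F_\infty)-h(\delta^+)}{h(vF_\infty)-h(\delta^+)}\right|.$$
Thus $\ell(\delta)$ is the simple root length. For peripheral $\delta$ it is a signed length determined by the framing. The number $\kappa(\delta)$ is an invariant of the flags at the triangle $(\infty,\delta\infty,\delta^+)$.

Next put
$$a=h(x)-h(\gamma^+),\qquad b=h(\beta^+)-h(x),$$
$$a'=h(\gamma^+)-h(\gamma^{-1}\infty),\qquad b'=h(\beta^{-1}\infty)-h(\beta^+),$$
$$d=\log\frac ab,\qquad d'=\log\frac{b'}{a'}-\lambda,\qquad \phi(P)=\log\frac{\cosh(d'/2)}{\cosh(d/2)}.$$
The numbers $d,d'$ are the shears of the quadrilateral $(\infty,\gamma^+,x,\beta^+)$, measured from $\infty$ and from $x$. In [HS], the quantities $\ell,\kappa,d,d',\phi$ are called $\ell_i,\kappa_i,d_i,e_i,\phi_i$. Finally, set
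$$Y_P=\exp\Big(\phi(P)+\tfrac12\big(\ell(\beta)+\kappa(\beta)+\ell(\gamma)+\kappa(\gamma)\big)\Big).$$

**Theorem B.** *For every split $G$, every simple root and every positive framed representation,*
$$\sum_{P\in\mathcal P}\frac1{1+Y_P}=1\quad\text{if }\lambda=0,\qquad\qquad \sum_{P\in\mathcal P}\frac1\lambda\log\frac{e^{\lambda/2}+Y_P}{e^{-\lambda/2}+Y_P}=1\quad\text{if }\lambda\ne0.$$
*The summands extend holomorphically to a common neighbourhood in $\mathcal R_{\mathbb C}$. There they are uniformly $O(e^{-\varepsilon|P|})$ and still sum to $1$. In particular, the inequalities of [HS] for unipotent boundary are equalities for all $n$ and $i$.*

Because lengths are signed, pairs of pants with a peripheral cuff need no separate term. Corollary 8 gives an explicit matrix-valued version for maximal symplectic representations.

**Theorem C.** *In the setting of Theorem B:*

1. *If $S$ is the once-punctured torus or the thrice-punctured sphere, then $\phi$ is bounded on $\mathcal P$.*
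2. *On any other surface, for every non-peripheral simple closed curve $\delta$ there are $P_k\in\mathcal P$ with*
$$\phi(P_k)=\tfrac k2\big(\ell(\delta)-\ell(\delta^{-1})\big)+O(1)\qquad(k\to+\infty).$$

*Consequently the boundedness conjecture of [HS] fails on all these other surfaces, for every $n\ge3$ and $i\ne n/2$.*

**Method.** The main step is a Hölder estimate for the framing on the simple directions $X$, stable under complex perturbation. Combining Hölder regularity with the sparsity of simple geodesics is an idea of [LM]. Asking for hyperbolicity only along simple or primitive geodesics is in the spirit of [KK, TW]. The perturbation argument is modelled on Sullivan's structural stability [Su].

## 2. Positive maps

By (N2), $\pi(N)$ is the open cone $\mathfrak c=\bigoplus\mathfrak c_\theta$. Fix a linear form $\mu$ on $V$ with $\mu(v)\asymp|v|$ on $\overline{\mathfrak c}$. If $n=\prod\exp v_j$ as in (N2), then $\pi(n)=\sum v_j$. Hence
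$$\|n-1\|\le e^{C\mu(\pi(n))}-1\qquad(n\in N). \tag{3}$$

A *rational arc* is a closed arc of $\mathbb{RP}^1$, possibly a point, with endpoints in $\hat{\mathbb Q}$. For a positive framing $\xi$ and a rational arc $A$, let $K(A)$ be the closure of $\xi(A\cap\hat{\mathbb Q})$.

**Lemma 1.**

(a) *Positivity is locally constant on pairwise transverse tuples. On a compact set of positive tuples, the normalising element and the $n_j$ in (2) can be chosen in compact subsets of $G$ and $N$.*

(b) *Given $q\in\hat{\mathbb Q}$, there is $g_0\in G$ such that $g_0\xi(q)=F_\infty$ and $g_0\xi(y)=u(y)F_0$ for $y\ne q$, with $u(y)^{-1}u(y')\in N$ whenever $y$ precedes $y'$ in $\hat{\mathbb Q}\setminus\{q\}$. The map $u$ is bounded on rational arcs avoiding $q$.*

(c) *If $A_0,\dots,A_k$ are disjoint rational arcs in cyclic order, then every tuple in $\prod K(A_j)$ is pairwise transverse and positive.*

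*Proof.* (a) The group $G$ is transitive on transverse pairs, with continuous local sections. So pairwise transverse tuples can be moved, locally continuously, to the form $(F_\infty,F_0,v_1F_0,v_1v_2F_0,\dots)$ with $v_j\in U^*$. Such a tuple is positive exactly when all $v_j$ lie in one $L$-conjugate of $N$. These conjugates are components of the open set $U^*$, which proves local constancy. A finite cover gives the second statement.

(b) Normalise one triple $(\xi(q),\xi(y_1),\xi(y_2))$ as in (2). For any finite set containing $y_1,y_2$, positivity puts all increments $u(y)^{-1}u(y')$ in a single $L$-conjugate of $N$. This conjugate meets $N$, so it equals $N$.

For a rational arc $A=[y,y']$ avoiding $q$, define its *mass*
$$m(A)=\mu\big(\pi(u(y)^{-1}u(y'))\big).$$
Mass is non-negative and additive under subdivision. Boundedness of $u$ now follows from (3).

(c) Apply (b) with $q$ between $A_k$ and $A_0$, and suppress $g_0$. A flag in $K(A_j)$, where $A_j=[y_j,y_j']$, has the form $u_jF_0$ with $u(y_j)^{-1}u_j$ and $u_j^{-1}u(y_j')$ in $\overline N$. For $i<j$ we get $u_i^{-1}u_j\in\overline NN\overline N\subset N$. So the tuple is pairwise transverse. It is a limit of positive tuples, hence positive by (a). ∎

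## 3. Contraction along the Farey tree

A *Farey arc* is an arc $J=g[0,\infty]$ with $g\in\mathrm{PSL}_2(\mathbb Z)$; the element $g$ is unique. Its left and right *children* are $g[0,1]$ and $g[1,\infty]$. A descendant of $J$ is therefore described by a word in two letters. A *turn* in a word is a pair of consecutive distinct letters.

Put $J^\dagger=g[-2,-\frac12]$. This is a rational arc disjoint from $J$, and $\infty\in[j,j+1]^\dagger$ for $j\in\mathbb Z$. The two grandparents of $[0,\infty]$ that contain it in their interior have complements $(-2,-1)$ and $(-1,-\frac12)$. Therefore:
$$\text{if the word leading from }J_0\text{ to }J\text{ ends in a turn, then }\mathbb{RP}^1\setminus J_0\subset J^\dagger. \tag{4}$$

The group $\Gamma$ acts freely on Farey arcs with finitely many orbits. Fix a set $\mathcal E$ of representatives, and write $J=g_JE_J$ with $g_J\in\Gamma$ and $E_J\in\mathcal E$.

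Fix a positive $(\rho,\xi)$ and a Riemannian metric on the complex flag manifold $\mathcal F_{\mathbb C}$. For $E\in\mathcal E$, let $W_E$ be the closed $\eta$-neighbourhood of $K(E)$ in $\mathcal F_{\mathbb C}$. By Lemma 1(c) we can choose $\eta>0$ so that every flag of $W_E$ is transverse to every flag of $K(E^\dagger)$.

**Proposition 2.** *Let $J_0$ be a Farey arc, and define mass using a point $q\in J_0^\dagger\cap\hat{\mathbb Q}$. There are $C>0$ and $0<r<1$ with the following property. If the word from $J_0$ to $J$ has $t$ turns and ends in a turn, then $m(J)\le r^tm(J_0)$, and $\rho(g_J)$ is $Cr^t$-Lipschitz on $W_{E_J}$.*

*Proof.* Let $E\in\mathcal E$ have children $[y_0,y_1]$ and $[y_1,y_2]$, and let $F\in K(E^\dagger)$. By Lemma 1 there are $\sigma\in G$ and $n_1,n_2\in N$ with
$$\sigma\cdot(F,\xi(y_0),\xi(y_1),\xi(y_2))=(F_\infty,F_0,n_1F_0,n_1n_2F_0).$$
They can be chosen in compact sets independent of $E$ and $F$. Since $K(E^\dagger)\times W_E$ is a compact set of transverse pairs, all the sets $\sigma W_E$ lie in one compact subset of $U_{\mathbb C}F_0$.

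Call a Farey arc $J\subset J_0$ *good* if $q\in J^\dagger$. Let $J=gE$ be good, with $g=g_J$, and take $F=\xi(g^{-1}q)\in K(E^\dagger)$. With $g_0$ and $u$ as in Lemma 1(b), the element $z=u(gy_0)^{-1}g_0\rho(g)\sigma^{-1}$ fixes $F_\infty$ and $F_0$. Thus $z\in L$, and
$$g_0\rho(g)=u(gy_0)\,z\,\sigma,\qquad u(gy_{j-1})^{-1}u(gy_j)=zn_jz^{-1}\quad(j=1,2). \tag{5}$$
In particular $zNz^{-1}$ meets $N$, so it equals $N$. Hence $T=\mathrm{Ad}(z)|_V$ preserves $\mathfrak c$.

We claim that
$$\mu(Tv)\asymp\|T\| \tag{6}$$
uniformly for $v$ in a compact subset of $\mathfrak c$ and linear maps $T$ preserving $\mathfrak c$. The upper bound is clear. For the lower bound, choose $s>0$ so that $v\pm sv'\in\mathfrak c$ for all such $v$ and all unit vectors $v'$. Then
$$|T(v\pm sv')|\le C\mu(T(v\pm sv'))\le 2C\mu(Tv),$$
and subtraction bounds $|Tv'|$ by a multiple of $\mu(Tv)$.

By (5), the children of $J$ have masses $\mu(T\pi(n_1))$ and $\mu(T\pi(n_2))$. By (6), both are comparable to $\|T\|$. So $\|T\|\le Cm(J)$, and each child has mass at most $r\,m(J)$ for a uniform $r<1$.

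Since $V$ generates the nilpotent algebra $\mathfrak u$, and $m(J)\le m(J_0)$, we obtain
$$\|\mathrm{Ad}(z)|_{\mathfrak u_{\mathbb C}}\|\le C\max_{1\le j\le\dim\mathfrak u}\|T\|^j\le C'm(J).$$
Now read the first formula of (5) in the chart $Z\mapsto\exp(Z)F_0$. The map $\sigma$ sends $W_E$ into a fixed bounded set with uniformly bounded Lipschitz constant. The element $z$ acts by $\mathrm{Ad}(z)$. The element $u(gy_0)$ is bounded and $g_0$ is fixed. Hence $\rho(g)$ is $C''m(J)$-Lipschitz on $W_E$.

Finally, let $J$ be as in the statement. By (4), $J$ is good and has at least $t$ good proper ancestors, including $J_0$. Thus $m(J)\le r^tm(J_0)$, and both claims follow. ∎

We record a known consequence; see [FTWZ].

**Corollary 3.** *A positive framing extends to a positive equivariant map $\xi:\mathbb{RP}^1\to\mathcal F$ that is continuous at irrational points. It satisfies $\xi(A)\subset K(A)$ for rational arcs $A$, and $u(y)^{-1}u(y')\in N$ for all real $y<y'$.*

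*Proof.* Take $q=\infty$. The Farey intervals around an irrational $y$ shrink to $y$. Their word has infinitely many turns, since otherwise they would eventually share a rational endpoint. So their masses tend to $0$. By (3), $u$ has a limit at $y$, and we use it to define $\xi(y)$. Equivariance and continuity at $y$ follow from this definition. The other claims follow from Lemma 1(c) and its proof. ∎

## 4. A stable Hölder estimate on simple directions

An *interval of level $n$* is an $n$-th generation descendant of some $[j,j+1]$, $j\in\mathbb Z$. Its endpoints have denominators at most $2^n$, so its length is at least $4^{-n}$. For $y\notin\mathbb Z$, the intervals containing $y$ in their interior form a chain. This chain defines the *word of $y$*, which is finite exactly when $y$ is rational.

Let $D\ge2$ be an integer at least as large as every cusp width of $\Gamma$.

**Lemma 4.** (a) *The word of $y\in X$ has no $D$ consecutive equal letters.*

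(b) *If $y,y'\in X$ and $0<|y-y'|<4^{-n-D}$, then $y,y'$ lie in the interior of one interval of level $n$.*

*Proof.* We first show that at most $D$ intervals containing $y\in X$ in their interior can share an endpoint $q$. The geodesic from $\infty$ to $y$ crosses the Farey edge over each such interval. Move $q$ to $\infty$ by $\mathrm{PSL}_2(\mathbb Z)$. With $D+1$ intervals, the geodesic would become a semicircle crossing $D+1$ integer verticals. Its diameter would exceed the cusp width, so it would cross its translate by a generator of the cusp group. This contradicts simplicity.

Part (a) follows, since $D$ consecutive equal letters give $D+1$ intervals with a common endpoint.

If (b) fails, an endpoint $q$ of a level $n$ interval lies in the closed segment between $y$ and $y'$. Say $y\ne q$. The intervals of levels $n,\dots,n+D$ adjacent to $q$ on the side of $y$ then all contain $y$ in their interior, a contradiction. ∎

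**Proposition 5.** *Let $(\rho_0,\xi_0)$ be positive. There are a neighbourhood $\mathcal U\subset\mathcal R_{\mathbb C}$ and $C,\varepsilon>0$ such that, for $(\rho,\xi)\in\mathcal U$, the map $\xi$ extends from $X_0\cap\mathbb Q$ to $X_0$ with the following properties.*

(a) *Its values lie in a fixed compact subset of $U_{\mathbb C}F_0$, and*
$$\|u(y)^{-1}u(y')-1\|\le C|y-y'|^\varepsilon\qquad(y,y'\in X_0).$$

(b) *Each $u(y)$ is holomorphic in $(\rho,\xi)$. At $(\rho_0,\xi_0)$ the extension agrees with Corollary 3.*

(c) *If $\delta$ is hyperbolic and $\delta^+\in X_0$, then $\xi(\delta^+)$ is the attracting flag of $\rho(\delta)$.*

*Proof.* Define $K(E)$ and $W_E$ using $\xi_0$.

*Step 1: finitely many contractions.* Choose $t\ge1$ so that the Lipschitz constant in Proposition 2 is at most $1/4$ for every $J_0\in\mathcal E$. A *block* is a word that has exactly $t$ turns, ends in a turn, and has no $D$ consecutive equal letters. Its length is at most $M=tD$.

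Suppose $J'$ is obtained from $J$ by a block, and put $s=g_J^{-1}g_{J'}$. Then $sE_{J'}$ is obtained from $E_J$ by the same block. So only finitely many triples $(E_J,s,E_{J'})$ occur. For each, $\rho_0(s)$ is $1/4$-Lipschitz on $W_{E_{J'}}$ and maps $K(E_{J'})$ into $K(E_J)$.

If $\mathcal U$ is small, each $\rho(s)\rho_0(s)^{-1}$ is $C^1$-close to the identity of the compact manifold $\mathcal F_{\mathbb C}$. Hence
$$\rho(s)\text{ maps }W_{E_{J'}}\text{ into the interior of }W_{E_J}\text{ and is }\tfrac12\text{-Lipschitz on }W_{E_{J'}}. \tag{7}$$

*Step 2: the extension.* For $y\in X_0\setminus\mathbb Z$, cut its word into blocks from the left, using Lemma 4(a). Let $J^0\supset J^1\supset\cdots$ be the intervals at the cuts, with $J^0$ of level $0$. Only finitely many $J^0$ occur. By (7), the compact sets
$$Z_k(y)=\rho(g_{J^k})W_{E_{J^k}}$$
are nested and have diameter at most $C2^{-k}$, uniformly on a small $\mathcal U$.

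If $y$ is irrational, define $\xi(y)$ to be their intersection point.

If $y$ is rational, there is a last interval $J^k$, followed by fewer than $M$ letters. Thus $g_{J^k}^{-1}y$ belongs to a finite subset of $E_{J^k}\cap\hat{\mathbb Q}$ that depends only on $E_{J^k}$. Shrink $\mathcal U$ so that $\xi$ maps each of these finite sets into the corresponding $W_E$. Then $\xi(y)$ lies in all its sets $Z_k(y)$ in this case too.

*Step 3: proof of (a) and (b).* Since $\infty\in(J^0)^\dagger$, the set $Z_0(y)$ is transverse to $F_\infty$ when $\rho=\rho_0$. The same holds for the finitely many flags $\xi_0(j)$ with $j\in X_0\cap\mathbb Z$. After shrinking $\mathcal U$, all values therefore lie in one compact subset of $U_{\mathbb C}F_0$.

If $0<|y-y'|<4^{-kM-D}$, Lemma 4(b) shows that the two words share their first $kM$ letters, hence their first $k$ blocks. So $\operatorname{dist}(\xi(y),\xi(y'))\le C2^{-k}$. This proves (a), with $\varepsilon=1/(2M)$.

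For rational $y$, holomorphy is clear. For irrational $y$, the flag $\xi(y)$ is the uniform limit of the holomorphic maps $\rho\mapsto\rho(g_{J^k})F^{(k)}$, for any fixed $F^{(k)}\in K(E_{J^k})$. At the base point $Z_k(y)\supset K(J^k)$, so the two extensions agree.

*Step 4: proof of (c).* Let $y=\delta^+$. The Farey arcs containing $\delta^+$ but not the repelling point $\delta^-$ form a bi-infinite chain, which $\delta$ shifts. This chain contains $J^k$ for all large $k$. By the pigeonhole principle, $\delta^jJ^k=J^{k'}$ for some $j\ge1$ and $k<k'$. The decomposition into blocks is then periodic from $J^k$ onwards.

We have $g_{J^{k'}}=\delta^jg_{J^k}$. By (7), $\rho(g_{J^k}^{-1}\delta^jg_{J^k})$ contracts $W_{E_{J^k}}$ into its interior. By periodicity, its fixed point is $\rho(g_{J^k})^{-1}\xi(y)$. Thus $\xi(y)$ is an attracting fixed flag of $\rho(\delta)^j$. An attracting fixed flag is unique, so $\xi(y)$ is also fixed by $\rho(\delta)$, and is attracting for it. ∎

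## 5. Proof of Theorem A

**Lemma 6.** *Let $v$ map $X_0$ to invertible matrices, with $\|v(y)^{-1}v(y')-1\|\le C|y-y'|^\varepsilon$. Then*
$$\prod_{P\in\mathcal P}v(\gamma^+)^{-1}v(\beta^+)=v(x_0)^{-1}v(x_0+w).$$
*The product over $|P|\le R$ has error at most $C'e^{-\varepsilon R/4}$, where $C'$ depends only on $C,\varepsilon,\Gamma$. In particular, every Hölder function $f:X_0\to\mathbb C$ satisfies*
$$\sum_{P}\big(f(\beta^+)-f(\gamma^+)\big)=f(x_0+w)-f(x_0). \tag{8}$$

*Proof.* For finite products, replacing one factor at a time gives
$$\Big\|\prod A_j-\prod B_j\Big\|\le\exp\Big(\sum\max\{\|A_j-1\|,\|B_j-1\|\}\Big)\sum\|A_j-B_j\|. \tag{9}$$
By (M2) and (M3), $\sum_P|I_P|^\varepsilon<\infty$. So (9) shows that the ordered products over finite subsets converge.

Remove from $[x_0,x_0+w]$ the $\nu(R)$ gaps with $|P|\le R$. By (M1), at most $\nu(R)+1$ closed intervals remain, possibly degenerate, with endpoints in $X_0$. By (M2) and (M3), their total length is
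$$\sum_{|P|>R}|I_P|=O(e^{-R/3}).$$
The sum of $\|v(y)^{-1}v(y')-1\|$ over these remaining intervals $[y,y']$ is therefore
$$O\big((\nu(R)+1)e^{-\varepsilon R/3}\big)=O(e^{-\varepsilon R/4}).$$

The product of the increments over the removed gaps and the remaining intervals, taken in order, telescopes to $v(x_0)^{-1}v(x_0+w)$. By (9), replacing the increments over the remaining intervals by $1$ changes it by $O(e^{-\varepsilon R/4})$.

For (8), take $v=\begin{pmatrix}1&f\\0&1\end{pmatrix}$. ∎

Part 1 of Theorem A follows from Proposition 5 and (M2). Part 2 is Lemma 6 with $v=u$. The last assertion follows from Corollary 3. ∎

**Remark 7.** Let $\rho$ be a representation into $\mathrm{SL}_n(\mathbb C)$ that is Borel Anosov in the sense of [CZZ], for some geometrically finite Fuchsian uniformisation of $S$. Its limit map is Hölder, transverse and dynamics preserving [CZZ, Theorems 1.1 and 1.3]. Compose it with a positive framing of the Fuchsian group, which is Hölder on $X_0$ by Proposition 5. Lemma 6 then gives the product identity for $\rho$ as well.

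## 6. Explicit identities

### Proof of Theorem B

By Corollary 3, $h$ is strictly increasing on $\mathbb R$. So $a,b,a',b'>0$ by (1).

An element $g$ fixing $F_\infty$ acts on the coordinate $h$ by an affine map with multiplier $\theta^*(g,F_\infty)$. For $\rho(\alpha)$ the multiplier is positive, because $h$ is increasing. Hence
$$h(\alpha y)=e^\lambda h(y)+\text{const}.$$

For a cuff $\delta$, write $\rho(\delta)=vz$, with $v$ as in the definition of $\kappa$. Then $z$ fixes the transverse flags $F_\infty$ and $\xi(\delta^+)$, so
$$\theta^*(z,F_\infty)^{-1}=\theta(z,\xi(\delta^+))=\theta(\rho(\delta),\xi(\delta^+)).$$
Since $\xi(\delta^{-1}\infty)=z^{-1}v^{-1}F_\infty$, it follows that
$$|h(\delta^{-1}\infty)-h(\delta^+)|=e^{\ell(\delta)}\,|h(v^{-1}F_\infty)-h(\delta^+)|.$$
Therefore
$$a'/a=e^{\ell(\gamma)+\kappa(\gamma)},\qquad b'/b=e^{\ell(\beta)+\kappa(\beta)}. \tag{10}$$
Huang and Sun prove the same formula for their $\kappa_i$ [HS, §7.3], so the two definitions agree.

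Using (1), we have
$$h(\alpha\gamma^+)-h(\beta^+)=b'+e^\lambda a'=2e^{\lambda/2}\sqrt{a'b'}\cosh(d'/2),$$
$$h(\beta^+)-h(\gamma^+)=a+b=2\sqrt{ab}\cosh(d/2).$$
Dividing and using (10) gives
$$\frac{h(\alpha\gamma^+)-h(\beta^+)}{h(\beta^+)-h(\gamma^+)}=e^{\lambda/2}Y_P. \tag{11}$$

On $X_0$, define
$$H(y)=\frac{h(y)-h(x_0)}{h(\alpha x_0)-h(x_0)},\qquad f(y)=\frac1\lambda\log\big(1+(e^\lambda-1)H(y)\big),$$
with $f=H$ when $\lambda=0$. Then $f(x_0)=0$ and $f(\alpha x_0)=1$.

If $\lambda=0$, then $h\circ\alpha-h$ is constant, and (11) gives $f(\beta^+)-f(\gamma^+)=1/(1+Y_P)$.

If $\lambda\ne0$, add a constant to $h$ so that $h\circ\alpha=e^\lambda h$. Then $(e^\lambda-1)h>0$, and $f=\lambda^{-1}\log(h/h(x_0))$. Solving (11) gives
$$\frac{h(\beta^+)}{h(\gamma^+)}=\frac{e^{\lambda/2}+Y_P}{e^{-\lambda/2}+Y_P}.$$
In both cases, $f(\beta^+)-f(\gamma^+)$ is the summand of Theorem B.

As a function of $(\lambda,H)$, the expression $f$ is holomorphic near $\mathbb R\times[0,1]$. The number $\lambda$ extends holomorphically as a logarithm of $\theta^*(\rho(\alpha),F_\infty)$. By Proposition 5, the functions $H$ are uniformly Hölder on $X_0$ and pointwise holomorphic in $(\rho,\xi)$. On a small enough complex neighbourhood, their values therefore stay uniformly close to $[0,1]$. So $f$ is holomorphic in $(\rho,\xi)$ and uniformly Hölder on $X_0$. Now (8) gives the identity, and (M2) gives the decay of the summands. ∎

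For unipotent boundary, the half-pants inequality of [HS, §7.5] is also an equality. Indeed, by (10),
$$a+b=\frac{a+a'}{1+e^{\ell(\gamma)+\kappa(\gamma)}}+\frac{b+b'}{1+e^{\ell(\beta)+\kappa(\beta)}}.$$
After division by $h(\alpha x_0)-h(x_0)$, the two terms are their half-pants summands.

### A matrix identity

Consider $\mathrm{Sp}_{2n}(\mathbb R)$ acting on Lagrangians. The chart $UF_0$ is the space of symmetric matrices, and $N$ is the cone of positive definite ones. For a cuff $\delta$, put
$$\ell(\delta)=2\log\big|\det\big(\rho(\delta)|_{\xi(\delta^+)}\big)\big|.$$

**Corollary 8.** *Let $(\rho,\xi)$ be a positive framed representation into $\mathrm{Sp}_{2n}(\mathbb R)$, with $\rho(\alpha)$ acting by $Z\mapsto Z+\mathrm{Id}$. Then the matrices $\mathbf Y_P=(\xi(\beta^+)-\xi(\gamma^+))^{-1}-\mathrm{Id}$ are positive definite, and*
$$\sum_{P\in\mathcal P}(\mathrm{Id}+\mathbf Y_P)^{-1}=\mathrm{Id},\qquad \det\mathbf Y_P=e^{(\ell(\beta)+\ell(\gamma))/2}.$$

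*Proof.* Let $Q=\xi(\beta^+)-\xi(\gamma^+)$. Both $Q$ and $\mathrm{Id}-Q=\xi(\alpha\gamma^+)-\xi(\beta^+)$ are positive definite, hence so is $\mathbf Y_P$. The sum is Theorem A for the abelian group $U$.

For a symplectic matrix $g$ with lower blocks $g_{21},g_{22}$, put $j(g,Z)=g_{21}Z+g_{22}$. This is a cocycle, and at a fixed point it is the matrix of $g$ on the fixed Lagrangian. It satisfies the standard formula
$$gZ-gZ'=j(g,Z')^{-\mathsf T}(Z-Z')\,j(g,Z)^{-1}.$$
Take $g=\rho(\beta)$, $Z=\xi(\alpha\gamma^+)$ and $Z'=\xi(\beta^+)$. Since $\beta\alpha=\gamma$, we have $gZ=\xi(\gamma^+)$ and $j(g,Z)=\pm j(\rho(\gamma),\xi(\gamma^+))$. Taking absolute values of determinants gives
$$\det Q=e^{-(\ell(\beta)+\ell(\gamma))/2}\det(\mathrm{Id}-Q).\qquad∎$$

## 7. Proof of Theorem C

We return to split $G$. For flags $E,E'$ transverse to $F$, put
$$\Delta(F;E,E')=|h(\sigma E)-h(\sigma E')|,$$
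where $\sigma$ lies in a fixed maximal compact subgroup of $G$ and $\sigma F=F_\infty$. This is independent of $\sigma$ and continuous. It is nonzero on the flags at three distinct points of $\mathbb{RP}^1$, by positivity. Moreover,
$$\Delta(gF;gE,gE')=j(g,F)\,\Delta(F;E,E')$$
for a smooth positive cocycle $j$, with $j(g,F)=|\theta^*(g,F)|$ when $gF=F$. We suppress $\rho$ and $\xi$ inside $\Delta$ and $j$.

### Part 1

For the thrice-punctured sphere, $\mathcal P$ is finite.

For the torus, $\beta$ and $\gamma$ have the same hyperbolic translation length $l$. Since $\beta=\gamma\alpha^{-1}$, they also have the same lower-left entry $c$, up to sign. Hence
$$\gamma^+-\gamma^{-1}\infty=e^{l/2}/|c|=\beta^{-1}\infty-\beta^+.$$
These two numbers add up to $w-|I_P|$, so each lies in $[w/4,w/2]$. The quadruples
$$\gamma^{-1}(\infty,\gamma^+,x,\beta^+)=(\gamma^{-1}\infty,\ \gamma^+,\ \infty,\ \alpha^{-1}\beta^+)$$
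therefore stay in a compact set of quadruples of distinct points. By Lemma 1(c) and Corollary 3, their flags stay in a compact set of positive quadruples. Now
$$d=\log\frac{\Delta(\infty;\gamma^+,x)}{\Delta(\infty;x,\beta^+)},\qquad d'=\log\frac{\Delta(x;\beta^+,\infty)}{\Delta(x;\infty,\gamma^+)},$$
where the second formula is checked by applying $\gamma^{-1}$. These are continuous $G$-invariant functions of a positive quadruple. So $d$, $d'$ and $\phi$ are bounded.

### Part 2

*The pairs of pants.* If $\delta$ separates, let $S'$ be the side not containing $p$. Otherwise let $S'=S\setminus\delta$. By the hypothesis on $S$, the surface $S'$ has positive genus or a puncture of $S$ other than $p$. Choose a simple closed curve $c\subset S'$ that is non-separating in $S'$ or encircles such a puncture.

Join $p$ to $c$ by a simple arc $\tau$ that crosses $\delta$ exactly once and meets $c$ only at its end. A neighbourhood of $p\cup\tau\cup c$ is a pair of pants. Use $\tau$ to represent $c$ and $\delta$ by elements $\gamma,\delta\in\Gamma$, orienting $c$ so that $(\gamma\alpha^{-1},\gamma)$ is a pair as in (1). Dehn twists about $\delta$ give elements $P_k\in\mathcal P$ with lifts
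$$\gamma_k=\delta^k\gamma\delta^{-k},\qquad \beta_k=\gamma_k\alpha^{-1}.$$
The value of $\phi$ does not depend on the lift. Since $c$ is not isotopic to $\delta$, the element $\gamma$ fixes neither $\delta^+$ nor $\delta^-$.

*The cocycle.* The points $\delta^\pm$ lie in $X$: the corresponding geodesics follow the first part of $\tau$ and then spiral onto $\delta$. By Proposition 5(c), applied after translating by powers of $\alpha$, the flags $\xi(\delta^\pm)$ are the attracting and repelling flags of $\rho(\delta)$. In particular $\ell(\delta)>0$ and $\ell(\delta^{-1})>0$.

Flags transverse to $\xi(\delta^+)$ converge exponentially fast to $\xi(\delta^-)$ under $\rho(\delta)^{-k}$, uniformly on compact sets. Also $j(\delta^{-1},\delta^-)=e^{\ell(\delta)}$. The cocycle identity and the smoothness of $j$, applied to $\delta$ and to $\delta^{-1}$, give
$$j(\delta^{-k},\infty)\asymp e^{k\ell(\delta)},\qquad j(\delta^k,F)\asymp e^{k\ell(\delta^{-1})}. \tag{12}$$
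The second estimate is uniform on compact sets of flags transverse to $\xi(\delta^-)$.

*The four increments.* Put $y_k=\delta^{-k}\infty$, so $y_k\to\delta^-$. We repeatedly use the continuity of $\xi$ at irrational points. Applying $\delta^{-k}$ gives
$$j(\delta^{-k},\infty)\,a_k=\Delta(y_k;\gamma^+,\gamma y_k),\qquad j(\delta^{-k},\infty)\,a_k'=\Delta(y_k;\gamma^+,\gamma^{-1}y_k).$$
The right sides tend to $\Delta(\delta^-;\gamma^+,\gamma^{\pm1}\delta^-)>0$. By (12),
$$a_k\asymp a_k'\asymp e^{-k\ell(\delta)}.$$

Next, the rational points $\gamma_k\infty=\delta^k\gamma y_k$ tend to the irrational point $\delta^+$. Distinct gaps are disjoint, so the lengths of the gaps around these points tend to $0$. Hence $\beta_k^+\to\delta^+$. Also $\beta_k^{-1}\infty=\alpha\delta^k\gamma^{-1}y_k\to\alpha\delta^+$. It follows that
$$b_k'\to h(\alpha\delta^+)-h(\delta^+)>0,$$
$$j(\beta_k^{-1},\infty)\,b_k=\Delta(\beta_k^{-1}\infty;\infty,\beta_k^+)\to\Delta(\alpha\delta^+;\infty,\delta^+)>0.$$

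We have $\beta_k^{-1}=\alpha\delta^k\gamma^{-1}\delta^{-k}$ and $\gamma^{-1}y_k\to\gamma^{-1}\delta^-\ne\delta^-$. So (12) gives
$$j(\beta_k^{-1},\infty)\asymp j(\delta^k,\gamma^{-1}y_k)\,j(\delta^{-k},\infty)\asymp e^{k(\ell(\delta)+\ell(\delta^{-1}))}.$$
Thus $b_k\asymp e^{-k(\ell(\delta)+\ell(\delta^{-1}))}$, and
$$d_k=k\ell(\delta^{-1})+O(1),\qquad d_k'=k\ell(\delta)+O(1).$$
Since $\log\cosh s=|s|+O(1)$, the formula for $\phi(P_k)$ follows.

### Counterexamples

For $\mathrm{PGL}_n(\mathbb R)$ we have $\ell_i(\delta^{-1})=\ell_{n-i}(\delta)$. In the Hitchin component of a closed surface, the simple root lengths of the curves of a pants decomposition can be prescribed to be arbitrary positive numbers [Z]. Apply this to the double of $S$, with punctures replaced by boundary circles, and restrict to $S$. For $i\neq n/2$ this gives a positive representation with loxodromic boundary and $\ell_i(\delta)\ne\ell_{n-i}(\delta)$.

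Each puncture may be framed by the attracting flag of either orientation of its boundary curve. Frame $p$ as in [HS]. If $c$ is peripheral, frame its puncture by the attracting flag of $\rho(\gamma)$. Then $\phi(P_k)$ is exactly their $\phi_i(\beta_k,\gamma_k)$ for large $k$, and it is unbounded. ∎

For $n=3$ there are also counterexamples with unipotent boundary. In Marquis's coordinates on finite-volume convex projective structures [Ma], the two root lengths of a pants curve are again free positive parameters.

## References

[AMS] H. Akiyoshi, H. Miyachi, M. Sakuma, *Variations of McShane's identity for punctured surface groups*, LMS Lecture Note Ser. 329 (2006), 151–185.

[BGLPW] J. Beyrer, O. Guichard, F. Labourie, B. Pozzetti, A. Wienhard, *Positivity, cross-ratios, photons, and the Collar Lemma*, arXiv:2409.06294.

[BS] J. Birman, C. Series, *Geodesics with bounded intersection number on surfaces are sparsely distributed*, Topology 24 (1985), 217–225.

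[Bo] B. Bowditch, *Markoff triples and quasi-Fuchsian groups*, Proc. London Math. Soc. 77 (1998), 697–736.

[CZZ] R. Canary, T. Zhang, A. Zimmer, *Cusped Hitchin representations and Anosov representations of geometrically finite Fuchsian groups*, arXiv:2103.06588.

[FG] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006), 1–211.

[FTWZ] X. Flamm, N. Tholozan, T. Wang, T. Zhang, *Positive representations over real closed fields*, arXiv:2601.05102.

[GS] A. Goncharov, L. Shen, *Geometry of canonical bases and mirror symmetry*, Invent. Math. 202 (2015), 487–633.

[GW] O. Guichard, A. Wienhard, *Generalizing Lusztig's total positivity*, arXiv:2208.10114.

[HS] Y. Huang, Z. Sun, *McShane identities for higher Teichmüller theory and the Goncharov–Shen potential*, arXiv:1901.02032.

[KK] I. Kim, S. Kim, *Primitive stable representations in higher rank semisimple Lie groups*, arXiv:1504.08056.

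[LM] F. Labourie, G. McShane, *Cross ratios and identities for higher Teichmüller–Thurston theory*, Duke Math. J. 149 (2009), 279–345.

[Ma] L. Marquis, *Espace des modules marqués des surfaces projectives convexes de volume fini*, Geom. Topol. 14 (2010), 2103–2149.

[Mc] G. McShane, *Simple geodesics and a series constant over Teichmüller space*, Invent. Math. 132 (1998), 607–632.

[Mi] M. Mirzakhani, *Simple geodesics and Weil–Petersson volumes of moduli spaces of bordered Riemann surfaces*, Invent. Math. 167 (2007), 179–222.

[R] I. Rivin, *Simple curves on surfaces*, Geom. Dedicata 87 (2001), 345–360.

[Su] D. Sullivan, *Quasiconformal homeomorphisms and dynamics II*, Acta Math. 155 (1985), 243–260.

[TW] N. Tholozan, T. Wang, *Simple Anosov representations of closed surface groups*, arXiv:2307.02934.

[TWZ] S. P. Tan, Y. L. Wong, Y. Zhang, *Generalizations of McShane's identity to hyperbolic cone-surfaces*, J. Differential Geom. 72 (2006), 73–112.

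[Z] T. Zhang, *Degeneration of Hitchin representations along internal sequences*, Geom. Funct. Anal. 25 (2015), 1588–1645.
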